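\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\bp}{\begin{pmatrix}}
\newcommand{\ep}{\end{pmatrix}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The $tt^\ast$ structure of $\C P^1$]{The global $tt^\ast$ structure of $\C P^1$ from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}\label{intro}

The $tt^\ast$ structure attached to the quantum cohomology of $\C P^1$ exists for every nonzero value of the quantum parameter. This was predicted by S. Cecotti and C. Vafa (\cite{CeVa91}, \cite{CeVa92}). J. Dorfmeister, M. Guest and W. Rossman (\cite{DGR10}) formulated and proved it as a theorem on loop groups. They wrote down a solution $\ga_0^{-1}L$ of the quantum differential equation, depending on a number $a>0$, and showed that it has an Iwasawa factorization with respect to $SU_{1,1}$ near $z=0$ (their Theorem 4.1). Their principal result (their Theorem 5.1) says that the factorization exists on the entire universal cover of $\C^\ast$ when $a=4\ga$, where $\ga$ is Euler's constant. We shall give short proofs of both theorems.

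The difficulty lies in the global statement. In \cite{DGR10} it is deduced from the work of B. McCoy, C. Tracy and T. Wu (\cite{MTW77}) on the third Painlev\'e equation, together with a uniqueness theorem from isomonodromy theory. H. Iritani (\cite{Ir09}) obtained it from mirror symmetry and a Hodge-theoretic theorem of C. Sabbah (\cite{Sa08}). M. Guest, A. Its and C.-S. Lin (\cite{GIL2}, \cite{GIL3}) proved more general results by combining nonlinear p.d.e.\ with isomonodromy. The most direct proof known to us, and the closest to ours, is that of T. Udagawa (\cite{Ud23}). He expresses $\ga_0^{-1}L$ in Bessel functions, decomposes it asymptotically on a sequence of sectors, and solves a matrix Riemann-Hilbert problem by means of the vanishing lemma of \cite{FIKN06}.

We keep two ideas from that approach: the use of Bessel functions, and the reduction of existence to a vanishing statement. Our contribution is to prove the vanishing by applying the maximum principle to one scalar function. If the factorization failed at some point, there would be a nonzero harmonic function on a strip, tending to zero at both ends, whose values on the edges are a small multiple of its values on the centre line. There is no such function.

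Apart from elementary complex analysis, the proof uses only Birkhoff's factorization theorem on the circle and two textbook formulae for the Bessel function $K_0$. It needs no Stokes matrices, no solvability theory for Riemann-Hilbert problems on rays, and no nonlinear differential equation. The smooth Painlev\'e solution, which is an input in \cite{DGR10}, comes out as a corollary. The value $4\ga$ appears as the solution of $\frac a2-\ga=\ga$.

Sections \ref{loops} and \ref{qcoh} set up the problem, and section \ref{local} treats the local theorem. This material is an abridged form of arguments in \cite{DGR10}, and no result of that paper is assumed. The new argument is in section \ref{global}. Its relation to earlier work is discussed further in section \ref{comments}.

\section{Loop group factorizations}\label{loops}

Let $\La$ be the group of smooth maps from $S^1=\{|\la|=1\}$ to $SL_2\C$. Let $\La_+$ and $\La_-$ be the subgroups of loops which extend holomorphically to the inside and to the outside of $S^1$ in the Riemann sphere. Put
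\[
D=\bp 1&0\\0&-1\ep,\qquad
P=\bp 0&1\\1&0\ep,\qquad
w=\bp 0&\la\\-1/\la&0\ep .
\]
A loop $A$ is {\em twisted} if $A(-\la)=DA(\la)D$. The formula
\[
C(A)(\la)=P\,\overline{A(1/\bar\la)}\,P
\]
defines an involutive automorphism of $\La$. It interchanges $\La_+$ and $\La_-$, takes twisted loops to twisted loops, and satisfies $C(w)=-w$. The twisted loops fixed by $C$ form the group $(\La SU_{1,1})_\sigma$.

In this article, an {\em Iwasawa factorization} of a twisted loop $\Phi$ means an expression
\[
\Phi=FwB,\qquad F\in(\La SU_{1,1})_\sigma,
\]
where $B\in\La_+$ is twisted and $B=\diag(k,k^{-1})+O(\la)$ with $k>0$.

\bigskip
\noindent{\em Birkhoff's theorem}

We use this in the following form (Theorem 8.1.2 of \cite{PrSe86}). Every $M\in\La$ can be written
\begin{equation}\label{birkhoff}
M=A_-\diag(\la^n,\la^{-n})\,A_+,\qquad A_\pm\in\La_\pm,
\end{equation}
for some integer $n\ge0$. The big cell $\calB=\La_-\La_+$ is open in $\La$. Every $M\in\calB$ has a unique expression
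\begin{equation}\label{normalized}
M=M_-\,\Delta(M)\,M_+,\qquad M_\pm\in\La_\pm,\quad M_-(\infty)=M_+(0)=I,
\end{equation}
with $\Delta(M)$ independent of $\la$, and the three factors depend smoothly on $M$.

Note that if $M\in\calB$ and $A_\pm\in\La_\pm$, then $A_-MA_+\in\calB$ and
\begin{equation}\label{middle}
\Delta(A_-MA_+)=A_-(\infty)\,\Delta(M)\,A_+(0).
\end{equation}

\bigskip
\noindent{\em From Birkhoff to Iwasawa}

The following reduction is standard.

\begin{lemma}\label{reduction}
Let $\Phi$ be a twisted loop such that $M=C(\Phi)^{-1}\Phi$ lies in $\calB$. Then $\Delta(M)=\diag(\mu,\mu^{-1})$ for some nonzero real number $\mu$. If $\mu<0$, then $\Phi$ has a unique Iwasawa factorization, given by
\begin{equation}\label{factors}
k=\sqrt{-\mu},\qquad B=\diag(k,k^{-1})M_+,\qquad F=\Phi B^{-1}w^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
As $M$ is twisted, so are the three factors in (\ref{normalized}), by uniqueness. In particular $\Delta(M)$ is diagonal. Applying uniqueness to the identity $M=C(M)^{-1}$ gives $M_-=C(M_+)^{-1}$ and $\mu=\bar\mu$.

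Suppose that $\mu<0$, and define $B,F$ by (\ref{factors}). Then $M=-C(B)^{-1}B$, so
\[
C(F)^{-1}F=C(w)\,C(B)MB^{-1}\,w^{-1}=-C(w)w^{-1}=I.
\]
Thus $F\in(\La SU_{1,1})_\sigma$. Conversely, any Iwasawa factorization gives $M=-C(B)^{-1}B$, and comparison with (\ref{normalized}) forces (\ref{factors}).
\end{proof}

\section{Quantum cohomology}\label{qcoh}

Write $z=e^t$ and $\partial=d/dt$, so that $t\in\C$ is a coordinate on the universal cover of $\C^\ast$. The quantum differential equation of $\C P^1$ is $(\la\partial)^2\phi=z\phi$. Termwise differentiation shows that it has the solutions $\phi=f_0$ and $\psi=\frac t\la f_0+f_1$, where
\[
f_0=\sum_{j\ge0}\frac{(z/\la^2)^j}{(j!)^2},\qquad
f_1=-\frac2\la\sum_{j\ge1}\Big(1+\dots+\frac1j\Big)\frac{(z/\la^2)^j}{(j!)^2}.
\]
Put
\[
L=\bp\phi&\la\partial\phi\\ \psi&\la\partial\psi\ep
=\bp1&0\\ t/\la&1\ep L_0,\qquad
L_0=\bp f_0&\la\partial f_0\\ f_1&f_0+\la\partial f_1\ep .
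\]
Then
\[
L^{-1}dL=\eta=\frac1\la\bp0&1\\1/z&0\ep dz .
\]
The matrix $L_0$ is holomorphic in $(z,\la)\in\C\times\C^\ast$ and equals $I$ at $z=0$. As $\eta$ has trace zero, it follows that $\det L=\det L_0=1$.

For $a>0$, the family of twisted loops to be factorized is
\[
\Phi=\ga_0^{-1}L,\qquad
\ga_0=\frac1{\sqrt a}\bp1&-\la\\0&a\ep .
\]
From now on $M$ denotes $C(\Phi)^{-1}\Phi$, and $\mu$ is as in Lemma \ref{reduction} wherever $M\in\calB$. We have
\[
C(\ga_0)\ga_0^{-1}
=\frac1a\bp a&0\\-1/\la&1\ep\bp a&\la\\0&1\ep
=\bp a&\la\\-1/\la&0\ep ,
\]
and therefore
\begin{equation}\label{M}
M=C(L_0)^{-1}ZL_0,
\end{equation}
where
\[
Z=\bp1&-\bar t\la\\0&1\ep\bp a&\la\\-1/\la&0\ep\bp1&0\\t/\la&1\ep
=\bp a+t+\bar t&\la\\-1/\la&0\ep .
\]
Since $t+\bar t=2\log|z|$, the loop $M$ is a single-valued smooth function of $z\in\C^\ast$.

\bigskip
\noindent{\em Homogeneity}

A family of loops $A(z,\la)$ is {\em homogeneous} if
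\[
A(\eps^2z,\eps\la)=T^{-1}A(z,\la)\,T,\qquad T=\diag(1,\eps),
\]
for all $\eps\in S^1$. Evidently $Z$ is homogeneous. So is $L_0$, because $f_0$ and $\la f_1$ are functions of $z/\la^2$. So is $C(L_0)$, because $P\bar TP$ is a scalar multiple of $T$. Hence $M$ is homogeneous.

Rotation of $\la$ and conjugation by $T$ both preserve the form of (\ref{normalized}). Consequently:

\begin{lemma}\label{homogeneous}
The set of $z\in\C^\ast$ such that $M(z)\in\calB$ is invariant under rotations, and $\Delta(M)$ and $M_+$ are homogeneous on this set. In particular $\mu$ depends only on $|z|$. \qed
\end{lemma}

By Lemma \ref{reduction}, our task is to show that $M\in\calB$ and $\mu<0$.

\noindent{\em First step:} For every $a>0$, both conditions hold near $z=0$, where $L_0$ is close to $I$.

\noindent{\em Second step:} For $a=4\ga$, the loop $M$ never leaves $\calB$. The sign of $\mu$ then cannot change.

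\section{First step: The factorization near $z=0$}\label{local}

\begin{theorem}\label{main}
Let $a>0$. For all $t$ such that $|z|=|e^t|$ is sufficiently small:

\noindent(a) $M\in\calB$, $\mu<0$, and $\ga_0^{-1}L$ has an Iwasawa factorization $FwB$ which depends smoothly on $t$;

\noindent(b) $B$ is a single-valued and homogeneous function of $z$;

\noindent(c) $k=\sqrt{-a-t-\bar t\,}\,\big(1+O(|z|\log|z|)\big)$ as $z\to0$.
\end{theorem}

\begin{proof}
For small $|z|$, put
\[
\rho=\sqrt{-a-t-\bar t\,}>0,\qquad
B_1=\bp\rho&-\la/\rho\\0&1/\rho\ep,\qquad
R=B_1L_0B_1^{-1}.
\]
Then
\[
C(B_1)^{-1}B_1=\bp\rho&0\\1/(\la\rho)&1/\rho\ep\bp\rho&-\la/\rho\\0&1/\rho\ep=-Z,
\]
so (\ref{M}) becomes
\[
M=-C(B_1)^{-1}\,\big(C(R)^{-1}R\big)\,B_1 .
\]
As $z\to0$, we have $R-I=B_1(L_0-I)B_1^{-1}=O(\rho^2|z|)$ uniformly on $\frac12\le|\la|\le2$. By Cauchy's estimates, the same holds on $S^1$ for each $\la$-derivative. Since $\rho^2|z|\to0$, the loop $C(R)^{-1}R$ lies in the open set $\calB$ for small $|z|$, and $\Delta(C(R)^{-1}R)=I+O(\rho^2|z|)$ because $\Delta$ is smooth.

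By (\ref{middle}), it follows that $M\in\calB$ and
\[
\mu=-\rho^2\big(1+O(\rho^2|z|)\big).
\]
All the assertions now follow from Lemmas \ref{reduction} and \ref{homogeneous}.
\end{proof}

\section{Second step: The global factorization}\label{global}

\begin{theorem}\label{cv}
Let $a=4\ga$, where $\ga$ is Euler's constant. Then $\ga_0^{-1}L$ has an Iwasawa factorization $FwB$ for every $t\in\C$. The factors are smooth in $t$, and $B$ is single-valued and homogeneous on $\C^\ast$. In particular the factorization is defined on $\C-(-\infty,0]$, and on every simply connected domain in $\C^\ast$.
\end{theorem}

We need two classical facts about the Bessel function $K_0$, which is holomorphic on the Riemann surface of $\log\zeta$. The first is its series expansion (section 3.71 of \cite{Wa44}):
\begin{equation}\label{series}
K_0(\zeta)=-\Big(\ga+\log\frac\zeta2\Big)\sum_{j\ge0}\frac{(\zeta/2)^{2j}}{(j!)^2}
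+\sum_{j\ge1}\Big(1+\dots+\frac1j\Big)\frac{(\zeta/2)^{2j}}{(j!)^2}.
\end{equation}
The second is that
\begin{equation}\label{decay}
e^\zeta K_0(\zeta)\to0\quad\text{and}\quad e^\zeta K_0'(\zeta)\to0
\quad\text{as }|\zeta|\to\infty,
\end{equation}
uniformly for $|\arg\zeta|\le\pi$. Indeed $K_0'=-K_1$, and $K_\nu(\zeta)\sim(\pi/2\zeta)^{1/2}e^{-\zeta}$ uniformly on closed subsectors of $|\arg\zeta|<3\pi/2$ (section 7.23 of \cite{Wa44}).

In the next two statements we take $a=4\ga$, fix a {\em real} value of $t$, and put $c=2e^{t/2}>0$. Then $\Phi$ is a holomorphic function of $\la\in\C^\ast$ with real Laurent coefficients, so that
\begin{equation}\label{real}
C(\Phi)(\la)=P\,\Phi(1/\la)\,P .
\end{equation}
We write $\la=e^\theta$, $\theta\in\C$, and introduce the row vector
\[
m(\theta)=\big(\ga-\theta,\ (\ga+\theta)\la\big).
\]
This one vector extracts $K_0$ from both $\Phi$ and $C(\Phi)$.

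\begin{lemma}\label{bessel}
With the convention $\arg(c\la^{\pm1})=\pm\im\theta$, we have
\begin{align}
m(\theta)\,\Phi(\la)&=-\sqrt\ga\,\big(2K_0(c/\la),\ cK_0'(c/\la)\big),\label{atzero}\\
m(\theta)\,C(\Phi)(\la)&=-\sqrt\ga\,\la\,\big(cK_0'(c\la),\ 2K_0(c\la)\big).\label{atinfinity}
\end{align}
\end{lemma}

\begin{proof}
For $\zeta=2e^{t/2-\theta}=c/\la$ we have $(\zeta/2)^2=z/\la^2$ and $\log(\zeta/2)=\frac t2-\theta$. So (\ref{series}) reads
\[
2(\ga-\theta)\phi+\la\psi=-2K_0(\zeta).
\]
Applying $\la\partial$ to this, and using $2\la\partial\zeta=c$, we obtain
\[
\big(2(\ga-\theta),\ \la\big)\,L=-\big(2K_0(\zeta),\ cK_0'(\zeta)\big).
\]
Now $L=\ga_0\Phi$, and
\[
\big(2(\ga-\theta),\ \la\big)\,\ga_0
=\frac2{\sqrt a}\Big(\ga-\theta,\ \big(\tfrac a2-\ga+\theta\big)\la\Big).
\]
Because $a=4\ga$, the right hand side is $m(\theta)/\sqrt\ga$. This proves (\ref{atzero}).

The vector $m$ has the symmetry $m(\theta)P=\la\,m(-\theta)$. By (\ref{real}),
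\[
m(\theta)\,C(\Phi)(\la)=\la\,m(-\theta)\,\Phi(1/\la)\,P ,
\]
and so (\ref{atinfinity}) follows from (\ref{atzero}).
\end{proof}

\begin{proposition}\label{vanishing}
Let $v:\C^\ast\to\C^2$ be holomorphic. Suppose that $\Phi^{-1}v$ is bounded near $\la=0$, and that $\la\,C(\Phi)^{-1}v$ is bounded near $\la=\infty$. Then $v=0$.
\end{proposition}

\begin{proof}
As $\Phi$ and $C(\Phi)$ are twisted, $Dv(-\la)$ satisfies the same hypotheses as $v(\la)$. By considering $v(\la)\pm Dv(-\la)$, we may therefore assume that $Dv(-\la)=\kappa v(\la)$ with $\kappa\in\{1,-1\}$. If $v_1,v_2$ are the components of $v$, this says that $v_1$ and $\la v_2$ are both multiplied by $\kappa$ under $\la\mapsto-\la$. Hence the entire function
\[
g(\theta)=m(\theta)\,v(e^\theta)=\ga\,(v_1+\la v_2)+\theta\,(\la v_2-v_1)
\]
satisfies
\begin{equation}\label{shift}
g(\theta\pm\pi i)=\kappa\,\big(g(\theta)\pm\pi i\,(\la v_2-v_1)\big).
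\end{equation}

On the strip $\Sigma=\{|\im\theta|\le\pi\}$, consider
\[
G(\theta)=e^{2c\cosh\theta}g(\theta)=e^{c\la}\,e^{c/\la}\,g(\theta).
\]
We can write this in two ways:
\begin{align*}
G&=e^{c\la}\cdot\big(e^{c/\la}\,m\,\Phi\big)\cdot\big(\Phi^{-1}v\big)\\
&=e^{c/\la}\cdot\big(e^{c\la}\la^{-1}m\,C(\Phi)\big)\cdot\big(\la\,C(\Phi)^{-1}v\big).
\end{align*}
Use the first as $\re\theta\to-\infty$, and the second as $\re\theta\to+\infty$. In each case the outer factors are bounded, and the middle factor tends to zero by Lemma \ref{bessel} and (\ref{decay}). Thus $G\to0$ uniformly at both ends of $\Sigma$.

It follows that
\[
h(\theta)=G(\theta)+G(\bar\theta)
\]
is a complex-valued harmonic function which tends to zero at both ends of $\Sigma$. For real $s$ we have $h(s)=2e^{2c\cosh s}g(s)$, and (\ref{shift}) gives
\begin{equation}\label{edges}
h(s\pm\pi i)=e^{-2c\cosh s}\big(g(s+\pi i)+g(s-\pi i)\big)
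=\kappa\,e^{-4c\cosh s}\,h(s).
\end{equation}
By the maximum principle,
\[
\max_\Sigma|h|=\max_{\partial\Sigma}|h|\le e^{-4c}\max_\Sigma|h| .
\]
As $c>0$, this forces $h=0$.

Therefore $g$ vanishes on $\R$, and hence identically. By (\ref{shift}) we have $\la v_2=v_1$, and then $0=g=2\ga v_1$. Thus $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cv}]
Let $t$ be real, and write $M=C(\Phi)^{-1}\Phi$ in the form (\ref{birkhoff}). On $S^1$ we then have
\[
\Phi\,A_+^{-1}\bp0\\1\ep=\la^{-n}\,C(\Phi)\,A_-\bp0\\1\ep .
\]
The left hand side extends holomorphically to $0<|\la|<1$, and the right hand side to $1<|\la|<\infty$. By Morera's theorem, they define a nonzero holomorphic function $v:\C^\ast\to\C^2$. If $n\ge1$, this contradicts Proposition \ref{vanishing}. Hence $n=0$.

Thus $M(z)\in\calB$ for all $z>0$, and so for all $z\in\C^\ast$ by Lemma \ref{homogeneous}. The function $\mu$ is therefore continuous, real and nowhere zero on $\C^\ast$. It is negative near $z=0$ by Theorem \ref{main}, so it is negative everywhere. Formula (\ref{factors}) now gives a smooth Iwasawa factorization for all $t\in\C$. The factor $B$ depends only on $M(z)$, and it is homogeneous by Lemma \ref{homogeneous}.
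\end{proof}

\section{Consequences and related results}\label{comments}

\noindent{\em The Painlev\'e equation and the CMC surface}

The existence of the smooth solution which \cite{DGR10} takes from \cite{MTW77} can now be deduced.

\begin{corollary}
Let $a=4\ga$ and $x=4|z|^{1/2}$. Then $y=|z|^{1/2}k^2$ is a smooth positive solution of the third Painlev\'e equation
\[
y''=\frac{(y')^2}y-\frac{y'}x+y^3-\frac1y
\]
on $0<x<\infty$, and $y=-x\big(\ga+\log\frac x4\big)+O(x^3\log^2x)$ as $x\to0$.
\end{corollary}

\begin{proof}
Consider the flat connection form
\[
\alpha=(Fw)^{-1}d(Fw)=B\eta B^{-1}-dB\,B^{-1}.
\]
Its $d\bar z$ part is $-(\log k)_{\bar z}D+O(\la)$. Its $dz$ part is $\la^{-1}W+O(1)$, where
\[
W=\bp0&k^2\\ z^{-1}k^{-2}&0\ep .
\]
Since $C(Fw)=-Fw$, we have $\alpha=P\bar\alpha P$ for $\la\in S^1$. This determines the remaining terms:
\[
\alpha=\big(\la^{-1}W+(\log k)_zD\big)\,dz+\big(\la P\bar WP-(\log k)_{\bar z}D\big)\,d\bar z .
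\]
The coefficient of $\la^0$ in $d\alpha+\alpha\wedge\alpha=0$ gives
\[
(\log k^2)_{z\bar z}=k^4-|z|^{-2}k^{-4}.
\]
As $k$ depends only on $|z|$, this becomes $(\log y)''+\frac1x(\log y)'=y^2-y^{-2}$, which is the stated equation. The behaviour at $x=0$ follows from Theorem \ref{main}(c), since $-a-t-\bar t=-4(\ga+\log\frac x4)$.
\end{proof}

In geometric terms, $Fw$ is an extended frame of a spacelike surface of constant mean curvature in $\R^{2,1}$, whose metric is a constant multiple of $k^4|dz|^2$ (see \cite{BrRoSc10}, and section 2 of \cite{DGR10}). Theorem \ref{cv} says that this surface has no singular points on the universal cover of $\C^\ast$. Its Gauss map is the harmonic map which represents the $tt^\ast$ structure.

\bigskip
\noindent{\em The local argument}

The matrices $Z$ and $B_1$ are taken from section 4 of \cite{DGR10}. Conjugating $L_0$ by $B_1$ replaces the two successive Birkhoff factorizations used there by one. Comparison with an explicit model in this way is the usual method near a large radius limit point; see \cite{Ir09} and \cite{GIL3} for more general results.

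\bigskip
\noindent{\em Stokes data and integral operators}

The following remarks are not used in the proofs. They indicate where the ingredients of Proposition \ref{vanishing} have appeared before.

Formula (\ref{shift}) implies that $g(\theta+\pi i)+g(\theta-\pi i)=\pm2g(\theta)$. The coefficient $2$ is, up to sign, the off-diagonal entry of the Stokes matrix $S$ of $\C P^1$. Positivity of the symmetrized Stokes matrix is the hypothesis of the general existence theorems in \cite{HeSa11} and \cite{GIL2}. The case of $\C P^1$ is the borderline one, where $S+S^t$ is only semi-definite. Multiplication by $e^{c(\la+1/\la)}$ is the scalar version of the standard normalization of the Riemann-Hilbert problem, as in section 3 of \cite{GIL2}.

By the Poisson formula for $\Sigma$, formula (\ref{edges}) can be rewritten as
\[
h(s)=\frac\kappa{2\pi}\int_\R\frac{e^{-2x\cosh s'}}{\cosh\frac12(s-s')}\,h(s')\,ds',
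\qquad x=2c .
\]
This is the integral operator which underlies the series of \cite{MTW77} and the Fredholm determinants of \cite{Za94} and \cite{TrWi96}, where shifts of $\theta$ by $\pm\pi i$ are also a familiar tool. From that point of view, our use of the maximum principle amounts to the elementary fact that the operator has norm less than $1$. When one starts from the operator, the hard problem is to identify the resulting solution at $z=0$. Here we start at $z=0$, and Lemma \ref{bessel} supplies the link.

\begin{thebibliography}{99}

\bibitem{BrRoSc10}
D. Brander, W. Rossman and N. Schmitt,
{\em Holomorphic representation of constant mean curvature surfaces in Minkowski space: consequences of non-compactness in loop group methods},
Adv. Math. 223 (2010), 949--986.

\bibitem{CeVa91}
S. Cecotti and C. Vafa,
{\em Topological--anti-topological fusion},
Nuclear Phys. B 367 (1991), 359--461.

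\bibitem{CeVa92}
S. Cecotti and C. Vafa,
{\em Exact results for supersymmetric $\sigma$ models},
Phys. Rev. Lett. 68 (1992), 903--906.

\bibitem{DGR10}
J. F. Dorfmeister, M. A. Guest and W. Rossman,
{\em The $tt^\ast$ structure of the quantum cohomology of $\C P^1$ from the viewpoint of differential geometry},
Asian J. Math. 14 (2010); arXiv:0905.3876.

\bibitem{FIKN06}
A. S. Fokas, A. R. Its, A. A. Kapaev and V. Yu. Novokshenov,
{\em Painlev\'e Transcendents: The Riemann-Hilbert Approach},
Math. Surveys Monogr. 128, Amer. Math. Soc., 2006.

\bibitem{GIL2}
M. A. Guest, A. R. Its and C.-S. Lin,
{\em Isomonodromy aspects of the tt* equations of Cecotti and Vafa II. Riemann-Hilbert problem},
Comm. Math. Phys. 336 (2015), 337--380; arXiv:1312.4825.

\bibitem{GIL3}
M. A. Guest, A. R. Its and C.-S. Lin,
{\em Isomonodromy aspects of the tt* equations of Cecotti and Vafa III. Iwasawa factorization and asymptotics},
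Comm. Math. Phys. 374 (2020), 923--973; arXiv:1707.00259.

\bibitem{HeSa11}
C. Hertling and C. Sabbah,
{\em Examples of non-commutative Hodge structures},
J. Inst. Math. Jussieu 10 (2011), 635--674; arXiv:0912.2754.

\bibitem{Ir09}
H. Iritani,
{\em $tt^\ast$-geometry in quantum cohomology},
arXiv:0906.1307.

\bibitem{MTW77}
B. M. McCoy, C. A. Tracy and T. T. Wu,
{\em Painlev\'e functions of the third kind},
J. Math. Phys. 18 (1977), 1058--1092.

\bibitem{PrSe86}
A. Pressley and G. Segal,
{\em Loop Groups},
Oxford Univ. Press, 1986.

\bibitem{Sa08}
C. Sabbah,
{\em Fourier-Laplace transform of a variation of polarized complex Hodge structure},
J. Reine Angew. Math. 621 (2008), 123--158.

\bibitem{TrWi96}
C. A. Tracy and H. Widom,
{\em Proofs of two conjectures related to the thermodynamic Bethe Ansatz},
Comm. Math. Phys. 179 (1996), 667--680.

\bibitem{Ud23}
T. Udagawa,
{\em Globality of the DPW construction for Smyth potentials in the case of $SU_{1,1}$},
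arXiv:2310.13331.

\bibitem{Wa44}
G. N. Watson,
{\em A Treatise on the Theory of Bessel Functions},
2nd ed., Cambridge Univ. Press, 1944.

\bibitem{Za94}
Al. B. Zamolodchikov,
{\em Painlev\'e III and 2D polymers},
Nuclear Phys. B 432 (1994), 427--456.

\end{thebibliography}

\end{document}
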